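\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of the Littlewood--Paley formula]{A short proof of the Littlewood--Paley formula for vertical limits of Dirichlet series}
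\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Andersson's Littlewood--Paley formula, which recovers the norm of a Dirichlet series $f$ in the Hardy space $\sH^p$, $1\leq p<\infty$, from almost any one of its vertical limit functions $f_\chi$. We average the identity $\Delta\abs{f_\chi}^p=p^2\abs{f_\chi}^{p-2}\abs{f_\chi'}^2$ over $\chi$, integrate the resulting ordinary differential equation, and apply the ergodic theorem once. We also give a short proof of the companion theorem on the mean counting function, which carries over to the Nevanlinna class of Dirichlet series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Andersson \cite{And26} recently showed that the Littlewood--Paley formula holds, and that the mean counting function exists, for almost every vertical limit of an arbitrary element of the Hardy space of Dirichlet series $\sH^p$. His proofs rest on a detailed study of the growth, the mean values and the zeros of an individual vertical limit function. The purpose of this note is to show that this study can be avoided by integrating over the vertical limits first. The Littlewood--Paley formula then comes down to recovering a convex function of one variable from its second derivative.

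We begin with the definitions. For $1\leq p<\infty$, the space $\sH^p$ is the completion of the Dirichlet polynomials $P(s)=\sum_{n=1}^Na_nn^{-s}$ with respect to
$$\norm{P}_{\sH^p}=\left(\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T\abs{P(it)}^p\,\dd t\right)^{1/p}.$$
We write $s=\sigma+it$ and $\bC_\kappa=\{s:\sigma>\kappa\}$. An element of $\sH^p$ is a Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ converging in $\bC_{1/2}$, and we put $f(+\infty)=a_1$. Let $\bT^\infty$ be the compact group of completely multiplicative functions $\chi$ from the positive integers to the unit circle, and let $m_\infty$ be its Haar probability measure. The \emph{vertical limit functions} of $f$ are
$$f_\chi(s)=\sum_{n=1}^\infty a_n\chi(n)n^{-s},\qquad\chi\in\bT^\infty.$$
Although $f$ need not extend beyond $\bC_{1/2}$, almost every $f_\chi$ continues analytically to $\bC_0$ \cite{Hel69,Bay02}. The following is \cite[Theorem 1.1]{And26}. Throughout, we give $\abs{g}^{p-2}\abs{g'}^2$ the value $0$ at the zeros of $g$.

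\begin{theorem}[Andersson]\label{thm:LP}
Let $f\in\sH^p$ with $1\leq p<\infty$. For almost every $\chi\in\bT^\infty$,
$$\norm{f}_{\sH^p}^p=\abs{f(+\infty)}^p+\lim_{T\to\infty}\frac{p^2}{2T}\int_{-T}^T\int_0^\infty\abs{f_\chi(\sigma+it)}^{p-2}\abs{f_\chi'(\sigma+it)}^2\sigma\,\dd\sigma\,\dd t.$$
\end{theorem}

Formulas of this type go back to Bayart \cite{Bay03} for $p=2$. For general $p$, Bayart, Queff\'elec and Seip \cite[Theorem 5.1]{BQS16} transferred the classical formula from the disk and obtained a version that is averaged over $\chi$ and holds up to constants. Brevig, Kouroupis and Perfekt \cite[Section 4]{BKP25} proved the exact formula for Dirichlet series that are bounded in $\bC_0$.

The only earlier proof of the general case known to us is that of \cite{And26}. It starts from a theorem of Brevig and Kouroupis \cite{BK25} bounding the $p$-means of almost every $f_\chi$ on vertical segments, and deduces that $f_\chi$ and $f_\chi'$ have order of growth strictly less than $1/p$. This makes the horizontal sides negligible in Green's theorem on long rectangles. The remaining boundary term is identified through the extension of Carlson's theorem in \cite{BK25}, which depends on approximation by Riesz means. An auxiliary limit is then removed by an ergodic monotone convergence theorem.

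Our proof has none of these steps. Consider the averages
\begin{equation}\label{eq:UW}
\begin{split}
U(\sigma)&=\int_{\bT^\infty}\abs{f_\chi(\sigma)}^p\,\dd m_\infty(\chi),\\
W(\sigma)&=p^2\int_{\bT^\infty}\abs{f_\chi(\sigma)}^{p-2}\abs{f_\chi'(\sigma)}^2\,\dd m_\infty(\chi).
\end{split}
\end{equation}
They do not change when $\sigma$ is replaced by $\sigma+it$. Averaging $\Delta\abs{f_\chi}^p=p^2\abs{f_\chi}^{p-2}\abs{f_\chi'}^2$ therefore removes the derivatives in $t$ and leaves
$$U''=W.$$
This is a local computation, so the growth of $f_\chi$ plays no role. Two integrations give $U(0+)-U(+\infty)=\int_0^\infty W(\sigma)\sigma\,\dd\sigma$, and the ergodic theorem identifies the last integral with the limit in Theorem~\ref{thm:LP}.

The exchange of the Laplacian with an expectation is borrowed from the theory of random analytic functions, where it gives the Edelman--Kostlan formula; see \cite[Section 2.4]{HKPV09}, and \cite{Fel13} for stationary functions in a strip. The final step, in which the ergodic theorem is applied to the inner integral, also occurs in \cite{And26}. Allu and Mondal \cite{AM26} use it for $\log(1+\abs{f})$ under an assumption of uniform convergence.

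The second main result of \cite{And26} concerns the mean counting function of Brevig and Perfekt \cite{BP21}. For an analytic function $g\not\equiv0$ on $\bC_0$, let $\sZ(g)$ denote its zeros, repeated according to multiplicity, and set
$$N_T(g,\sigma_0)=\frac{\pi}{T}\sum_{\substack{s\in\sZ(g)\\\abs{\Im s}<T,\ \Re s>\sigma_0}}(\Re s-\sigma_0),\qquad\sigma_0\geq0.$$

\begin{theorem}[Andersson]\label{thm:count}
Let $f\in\sH^p$ with $1\leq p<\infty$. There is a function $\sM(f,\,\cdot\,):\bC\setminus\{f(+\infty)\}\to[0,\infty)$ with the following properties.
\begin{enumerate}[(a),font=\normalfont]
\item For almost every $\chi\in\bT^\infty$, and simultaneously for all $\zeta\neq f(+\infty)$,
$$\lim_{\sigma_0\downarrow0}\lim_{T\to\infty}N_T(f_\chi-\zeta,\sigma_0)=\sM(f,\zeta).$$
\item If $\zeta\neq f(+\infty)$ is fixed, then for almost every $\chi\in\bT^\infty$,
$$\lim_{T\to\infty}N_T(f_\chi-\zeta,0)=\sM(f,\zeta).$$
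\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem 1.2]{And26}, and part (a) is the statement by which $\sM(f,\zeta)$ is defined there. The original proof constructs the Jessen function by the method of Borchsenius and Jessen and then uses Littlewood's argument principle. We instead define $\sM(f,\zeta)$ as an integral over $\bT^\infty$, of the kind that Kouroupis and Perfekt \cite[Theorems 4.8 and 4.9]{KP23} obtained for uniformly convergent series. The only estimate we then need comes from Jensen's formula in the disk.

The longer arguments in \cite{And26} give some information that ours do not. They show that the formulas with iterated limits hold for every $\chi$ in an explicit set, the $p$-Carlson set of $f$ (see \cite[Corollary 5.6 and Theorem 6.4]{And26}). We prove the two main theorems in full, but we do not describe the exceptional sets.

\subsection*{Organization}
Section~\ref{sec:prelim} states the two textbook facts about $\bT^\infty$ that we use and reproves the basic properties of vertical limits. Theorem~\ref{thm:LP} is proved in Section~\ref{sec:LP}. Section~\ref{sec:count}, which is independent of Section~\ref{sec:LP}, contains the proof of Theorem~\ref{thm:count} and ends with its extension to the Nevanlinna class.

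\section{Preliminaries}\label{sec:prelim}

Let $\fp^{-it}\in\bT^\infty$ denote the function $n\mapsto n^{-it}$. The \emph{Kronecker flow} $\chi\mapsto\chi\fp^{-it}$ preserves $m_\infty$ and is ergodic. By the ergodic theorem (e.g., \cite[Chapter 2]{QQ20}), every $F\in L^1(\bT^\infty)$ satisfies
\begin{equation}\label{eq:ergodic}
\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^TF(\chi\fp^{-it})\,\dd t=\int_{\bT^\infty}F\,\dd m_\infty
\end{equation}
for almost every $\chi$. We also need Bohr's identity (e.g., \cite[Section 6.5]{QQ20}), which says that
\begin{equation}\label{eq:bohr}
\norm{P}_{\sH^p}^p=\int_{\bT^\infty}\abs{P_\chi(0)}^p\,\dd m_\infty(\chi)
\end{equation}
for every Dirichlet polynomial $P$. Since the coefficients of $P$ are Fourier coefficients of $\chi\mapsto P_\chi(0)$, it follows that
\begin{equation}\label{eq:coeff}
\abs{a_n}\leq\norm{f}_{\sH^p},\qquad n\geq1,
\end{equation}
first for polynomials and then for all $f\in\sH^p$.

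The next lemma is well known (compare \cite{Bay02}). We include a proof so that the argument depends on nothing beyond \eqref{eq:ergodic} and \eqref{eq:bohr}. The analytic functions on $\bC_0$ are given the topology of locally uniform convergence.

\begin{lemma}\label{lem:basic}
Let $f\in\sH^p$ with $1\leq p<\infty$.
\begin{enumerate}[(a),font=\normalfont]
\item There is a flow-invariant Borel set $E\subseteq\bT^\infty$ of full measure such that $f_\chi$ continues analytically to $\bC_0$ for $\chi\in E$. The map $\chi\mapsto f_\chi$ is Borel on $E$, and
\begin{equation}\label{eq:shift}
f_\chi(s+it)=f_{\chi\fp^{-it}}(s),\qquad\chi\in E,\ s\in\bC_0,\ t\in\bR.
\end{equation}
\item The function $U$ in \eqref{eq:UW} is bounded and continuous on $(0,\infty)$, with limits $U(0+)=\norm{f}_{\sH^p}^p$ and $U(+\infty)=\abs{f(+\infty)}^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is a Dirichlet polynomial, then $P_\chi$ is the Poisson integral of its boundary values $P_\chi(it)=P_{\chi\fp^{-it}}(0)$. Minkowski's inequality and \eqref{eq:bohr} give
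\begin{equation}\label{eq:contract}
\left(\int_{\bT^\infty}\abs{P_\chi(s)}^p\,\dd m_\infty(\chi)\right)^{1/p}\leq\norm{P}_{\sH^p},\qquad s\in\bC_0.
\end{equation}
Write $f=\sum_kP_k$, where the $P_k$ are Dirichlet polynomials and $\sum_k\norm{P_k}_{\sH^p}<\infty$.

(a) Let $K\subseteq\bC_0$ be compact. By the mean value property, $\max_K\abs{P_{k,\chi}}$ is at most a constant times the area integral of $\abs{P_{k,\chi}}$ over a fixed compact neighborhood of $K$ in $\bC_0$. Hence, by \eqref{eq:contract},
$$\int_{\bT^\infty}\sum_k\max_K\abs{P_{k,\chi}}\,\dd m_\infty(\chi)\leq C_K\sum_k\norm{P_k}_{\sH^p}<\infty.$$
Let $E$ be the set of $\chi$ for which the integrand is finite for every $K$. It is flow-invariant, and since countably many $K$ suffice, it is a Borel set of full measure. For $\chi\in E$, the series $\sum_kP_{k,\chi}$ converges locally uniformly in $\bC_0$, and by \eqref{eq:coeff} its sum equals $f_\chi$ in $\bC_1$. The partial sums are continuous in $\chi$ and satisfy \eqref{eq:shift}, which gives the remaining claims.

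(b) The map sending $\sigma$ to the function $\chi\mapsto P_{k,\chi}(\sigma)$ is continuous from $[0,\infty]$ to $L^p(\bT^\infty)$. By \eqref{eq:contract}, the sum of these maps over $k$ converges uniformly, so it is continuous on $[0,\infty]$ as well. Its norm is $\norm{f}_{\sH^p}$ at $0$, is $U(\sigma)^{1/p}$ at $\sigma\in(0,\infty)$, and is $\abs{f(+\infty)}$ at $\infty$.
\end{proof}

In particular, $f_\chi(s)$ and $f_\chi'(s)$ are jointly Borel on $E\times\bC_0$. Functions of $\chi$ that are defined on $E$ will be extended by $0$ to the rest of $\bT^\infty$.

\section{The averaged Hardy--Stein identity and the Littlewood--Paley formula}\label{sec:LP}

Theorem~\ref{thm:LP} will follow by integrating the next identity.

\begin{theorem}[Averaged Hardy--Stein identity]\label{thm:HS}
Let $f\in\sH^p$ with $1\leq p<\infty$, and define $U$ and $W$ by \eqref{eq:UW}. Then $U$ is continuously differentiable on $(0,\infty)$, and
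$$U'(\sigma)=-\int_\sigma^\infty W(\nu)\,\dd\nu.$$
\end{theorem}

We need the classical formula for $\Delta\abs{g}^p$, used by Stein \cite{Ste33} in the disk, in a form that is valid across the zeros of $g$.

\begin{lemma}\label{lem:laplace}
Let $1\leq p<\infty$, let $g$ be analytic in $\bC_0$, and let $\Phi\in C_c^\infty(\bC_0)$. Then
$$\iint_{\bC_0}p^2\abs{g}^{p-2}\abs{g'}^2\,\Phi\,\dd\sigma\,\dd t=\iint_{\bC_0}\abs{g}^p\,\Delta\Phi\,\dd\sigma\,\dd t.$$
\end{lemma}

\begin{proof}
We may assume that $g\not\equiv0$. For $0<\varepsilon\leq1$, the function $u_\varepsilon=(\abs{g}^2+\varepsilon)^{p/2}$ is smooth, so $\iint\Phi\,\Delta u_\varepsilon=\iint u_\varepsilon\,\Delta\Phi$. Differentiation gives
$$0\leq\Delta u_\varepsilon=(p^2\abs{g}^2+2p\varepsilon)(\abs{g}^2+\varepsilon)^{p/2-2}\abs{g'}^2\leq2p^2(\abs{g}^2+\varepsilon)^{p/2-1}\abs{g'}^2.$$
If $p\geq2$, this is locally bounded uniformly in $\varepsilon$. If $p<2$, it is at most $2p^2\abs{g}^{p-2}\abs{g'}^2$, which is $O(\abs{s-s_0}^{kp-2})$ near a zero $s_0$ of order $k$, and hence locally integrable. Let $\varepsilon\downarrow0$ and use dominated convergence.
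\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
Put $w_\chi=p^2\abs{f_\chi}^{p-2}\abs{f_\chi'}^2$ for $\chi\in E$. Take non-negative functions $\phi\in C_c^\infty((0,\infty))$ and $\psi\in C_c^\infty(\bR)$ with $\int\psi=1$. By Lemma~\ref{lem:laplace},
$$\iint_{\bC_0}w_\chi(s)\phi(\sigma)\psi(t)\,\dd\sigma\,\dd t=\iint_{\bC_0}\abs{f_\chi(s)}^p\bigl(\phi''(\sigma)\psi(t)+\phi(\sigma)\psi''(t)\bigr)\,\dd\sigma\,\dd t.$$
We integrate this over $\chi$. Tonelli's theorem applies on the left, and Fubini's theorem applies on the right because $U$ is bounded. By \eqref{eq:shift} and the invariance of $m_\infty$, the averages of $w_\chi(\sigma+it)$ and $\abs{f_\chi(\sigma+it)}^p$ are $W(\sigma)$ and $U(\sigma)$ for every $t$. Since $\int\psi=1$ and $\int\psi''=0$, we are left with
$$\int_0^\infty W(\sigma)\phi(\sigma)\,\dd\sigma=\int_0^\infty U(\sigma)\phi''(\sigma)\,\dd\sigma.$$
The right-hand side is finite, so $W$ is locally integrable. Every real test function is a difference of two non-negative ones, so $U''=W$ in the sense of distributions. As $U$ is continuous, it is therefore continuously differentiable, with
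$$U'(b)-U'(\sigma)=\int_\sigma^bW(\nu)\,\dd\nu,\qquad0<\sigma<b.$$
In particular $U'$ is non-decreasing, and since $U$ is bounded, its limit at infinity must be $0$. It remains to let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
With $w_\chi$ as above, set $F(\chi)=\int_0^\infty w_\chi(\sigma)\sigma\,\dd\sigma$. Lemma~\ref{lem:basic}(b), Theorem~\ref{thm:HS} and Tonelli's theorem give
$$\norm{f}_{\sH^p}^p-\abs{f(+\infty)}^p=\int_0^\infty\!\!\int_\sigma^\infty W(\nu)\,\dd\nu\,\dd\sigma=\int_0^\infty W(\nu)\nu\,\dd\nu=\int_{\bT^\infty}F\,\dd m_\infty.$$
Thus $F\in L^1(\bT^\infty)$. By \eqref{eq:shift} we have $F(\chi\fp^{-it})=\int_0^\infty w_\chi(\sigma+it)\sigma\,\dd\sigma$ for $\chi\in E$, so the ergodic theorem \eqref{eq:ergodic} for $F$ is exactly the stated formula.
\end{proof}

\section{The mean counting function}\label{sec:count}

We turn to Theorem~\ref{thm:count}. Apart from Lemma~\ref{lem:basic}(a), the proof uses only two properties of $f\in\sH^p$:
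\begin{gather}
\sup_{s\in\bC_0}\int_{\bT^\infty}\log(1+\abs{f_\chi(s)})\,\dd m_\infty(\chi)<\infty,\label{eq:logbound}\\
\lim_{A\to\infty}\ \sup_{\chi\in\bT^\infty}\ \sup_{\Re s\geq A}\abs{f_\chi(s)-f(+\infty)}=0.\label{eq:infinity}
\end{gather}
The first holds because $U$ is bounded, and the second follows from \eqref{eq:coeff}. We start with an integrable bound for the zeros in a horizontal strip. Its proof is that of \cite[Theorem 3.6]{BKP25}, with \eqref{eq:logbound} in place of boundedness.

\begin{lemma}\label{lem:majorant}
Let $K\subseteq\bC\setminus\{f(+\infty)\}$ be compact. There are $A>0$ and $H\in L^1(\bT^\infty)$ such that, for all $\chi\in E$ and $\zeta\in K$, the zeros of $f_\chi-\zeta$ satisfy $\Re s<A$ and
$$\sum_{\substack{s\in\sZ(f_\chi-\zeta)\\\abs{\Im s}\leq1}}\Re s\leq H(\chi).$$
\end{lemma}

\begin{proof}
By \eqref{eq:infinity}, there are $A,\delta>0$ such that $\abs{f_\chi(s)-\zeta}\geq\delta$ whenever $\Re s\geq A$, $\chi\in E$ and $\zeta\in K$. The map $\varphi(z)=A(1+z)/(1-z)$ takes the unit disk onto $\bC_0$, with inverse $(s-A)/(s+A)$. Set
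$$B(\chi)=\lim_{r\uparrow1}\frac{1}{2\pi}\int_0^{2\pi}\log\bigl(1+\abs{f_\chi(\varphi(re^{i\theta}))}\bigr)\,\dd\theta.$$
These means increase with $r$ by subharmonicity, so $B\in L^1(\bT^\infty)$ by \eqref{eq:logbound} and monotone convergence. Jensen's formula for $f_\chi\circ\varphi-\zeta$ and the inequality $\abs{a-\zeta}\leq(1+\abs{a})(1+\abs{\zeta})$ give
$$\sum_{s\in\sZ(f_\chi-\zeta)}\log\Abs{\frac{s+A}{s-A}}\leq B(\chi)+\log\frac{1+\abs{\zeta}}{\delta}.$$
All terms on the left are positive, and those with $\abs{\Im s}\leq1$ satisfy
$$\log\Abs{\frac{s+A}{s-A}}\geq\frac12\left(1-\Abs{\frac{s-A}{s+A}}^2\right)=\frac{2A\Re s}{\abs{s+A}^2}\geq\frac{2A}{4A^2+1}\Re s.$$
We may therefore take $H$ to be a constant multiple of $1+B$.
\end{proof}

To treat all $\zeta$ at once in part (a), we use the ergodic theorem with a parameter. This is a standard special case of the vector-valued ergodic theorem, which goes back to Mourier \cite{Mou53}.

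\begin{lemma}\label{lem:parameter}
Let $X$ be a compact metric space, and let $G_x$, $x\in X$, be real Borel functions on $\bT^\infty$ such that $\abs{G_x}\leq H$ for a single $H\in L^1(\bT^\infty)$. Suppose that $x\mapsto G_x(\chi)$ is continuous for every $\chi$. Then, for almost every $\chi$, the identity \eqref{eq:ergodic} holds with $F=G_x$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $D\subseteq X$ be countable and dense, and set
$$\omega_n(\chi)=\sup\{\abs{G_x(\chi)-G_y(\chi)}:d(x,y)<1/n\}.$$
The supremum may be restricted to $x,y\in D$, so $\omega_n$ is Borel. Uniform continuity and dominated convergence show that $\int\omega_n\,\dd m_\infty\to0$. For almost every $\chi$, the identity \eqref{eq:ergodic} holds for all $\omega_n$ and all $G_y$ with $y\in D$. Fix such a $\chi$. Given $x$ and $n$, there is a $y\in D$ with $\abs{G_x-G_y}\leq\omega_n$. Hence the upper and lower limits of the averages of $G_x$ in \eqref{eq:ergodic} lie within $2\int\omega_n\,\dd m_\infty$ of $\int G_x\,\dd m_\infty$. Now let $n\to\infty$.
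\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix a continuous $\psi\geq0$ supported in $[-1,1]$ with $\int\psi=1$. For $\chi\in E$, $\zeta\neq f(+\infty)$ and $\sigma_0\geq0$, set
$$G_{\zeta,\sigma_0}(\chi)=2\pi\sum_{s\in\sZ(f_\chi-\zeta)}\max\{\Re s-\sigma_0,0\}\,\psi(\Im s).$$
Let $K$ be as in Lemma~\ref{lem:majorant}. By that lemma, the functions $G_{\zeta,\sigma_0}$ with $\zeta\in K$ and $\sigma_0\geq0$ have a common integrable majorant. If moreover $\sigma_0\geq\kappa>0$, then only zeros in the compact rectangle $[\kappa,A]\times[-1,1]$ contribute. Since the weight is continuous, Hurwitz's theorem shows that the sum depends continuously on the triple $(f_\chi,\zeta,\sigma_0)$ as long as $\sigma_0>0$. In that range, $G_{\zeta,\sigma_0}(\chi)$ is thus Borel in $\chi$ and continuous in $(\zeta,\sigma_0)$. It increases to $G_{\zeta,0}(\chi)$ as $\sigma_0\downarrow0$, so we may define
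\begin{equation}\label{eq:M}
\sM(f,\zeta)=\int_{\bT^\infty}G_{\zeta,0}\,\dd m_\infty=\lim_{\sigma_0\downarrow0}\int_{\bT^\infty}G_{\zeta,\sigma_0}\,\dd m_\infty<\infty.
\end{equation}

We next compare $N_T$ with an ergodic average, as in \cite[Lemma 6.5]{And26}. By \eqref{eq:shift}, replacing $\chi$ by $\chi\fp^{-it}$ amounts to replacing $\psi(\Im s)$ by $\psi(\Im s-t)$ in the sum. The integral $\int_{-T}^T\psi(y-t)\,\dd t$ lies in $[0,1]$, equals $1$ for $\abs{y}\leq T-1$, and vanishes for $\abs{y}\geq T+1$. Hence, for $T>1$,
$$\frac{1}{2T}\int_{-T+1}^{T-1}G_{\zeta,\sigma_0}(\chi\fp^{-it})\,\dd t\leq N_T(f_\chi-\zeta,\sigma_0)\leq\frac{1}{2T}\int_{-T-1}^{T+1}G_{\zeta,\sigma_0}(\chi\fp^{-it})\,\dd t.$$
It follows that
$$\lim_{T\to\infty}N_T(f_\chi-\zeta,\sigma_0)=\int_{\bT^\infty}G_{\zeta,\sigma_0}\,\dd m_\infty$$
at every $\chi\in E$ where \eqref{eq:ergodic} holds for $G_{\zeta,\sigma_0}$. Taking $\sigma_0=0$ proves (b). Applying Lemma~\ref{lem:parameter} to countably many compact sets of parameters, we see that for almost every $\chi$ the last formula holds for all $\zeta\neq f(+\infty)$ and all $\sigma_0>0$. Together with \eqref{eq:M}, this proves (a).
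\end{proof}

Since so little was used about $f$, the same proof answers \cite[Question 3]{And26}. Following \cite{BP21}, let $\sN_u$ consist of the Dirichlet series $g$ that converge uniformly in $\bC_\kappa$ for every $\kappa>0$ and satisfy
$$\norm{g}_0=\limsup_{\sigma\downarrow0}\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T\log(1+\abs{g(\sigma+it)})\,\dd t<\infty.$$
The Nevanlinna class $\sN$ of Guo, Ni and Zhou \cite{GNZ25} is the completion of $\sN_u$ in the metric $\norm{g-h}_0$.

\begin{theorem}\label{thm:nevanlinna}
If $f\in\sN$, then almost every $f_\chi$ continues analytically to $\bC_0$, and the conclusions of Theorem~\ref{thm:count} hold.
\end{theorem}

\begin{proof}
We have to verify Lemma~\ref{lem:basic}(a), \eqref{eq:logbound} and \eqref{eq:infinity}. For a Dirichlet polynomial $g$ we have $\norm{g}_0=\int\log(1+\abs{g_\chi(0)})\,\dd m_\infty(\chi)$, because \eqref{eq:ergodic} holds at every point when $F$ is continuous (the Kronecker--Weyl theorem). Subharmonicity and the Poisson kernels of the half-plane and of the polydisk then give, respectively,
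\begin{align}
\int_{\bT^\infty}\log(1+\abs{g_\chi(s)})\,\dd m_\infty(\chi)&\leq\norm{g}_0,&&s\in\bC_0,\label{eq:N1}\\
\log(1+\abs{g(s)})&\leq\norm{g}_0\prod_{q\text{ prime}}\frac{1+q^{-2}}{1-q^{-2}},&&s\in\bC_2.\label{eq:N2}
\end{align}
If $g\in\sN_u$ and $\kappa>0$, then by Kronecker's theorem the series $g_\chi(s+\kappa)$ converges uniformly for $\Re s\geq0$ and $\chi\in\bT^\infty$. Applying the two bounds to the partial sums of $g(\,\cdot+\kappa)$ and letting $\kappa\downarrow0$ extends them to $g$.

Write $f=\sum_kg_k$ with $g_k\in\sN_u$ and $\sum_k\norm{g_k}_0<\infty$. Recall that for $x_k\geq0$, the series $\sum_k\log(1+x_k)$ and $\sum_kx_k$ converge together. By \eqref{eq:N2}, the numbers $c_k=\sup_{\bC_2}\abs{g_k}$ are therefore summable. The $n$th coefficient of $g_k$ has modulus at most $c_kn^2$, so $f$ has coefficients $O(n^2)$ and $f_\chi=\sum_kg_{k,\chi}$ in $\bC_3$. This gives \eqref{eq:infinity}. The proof of Lemma~\ref{lem:basic}(a) now applies with the subharmonic functions $\log(1+\abs{g_{k,\chi}})$ in place of $\abs{P_{k,\chi}}$ and with \eqref{eq:N1} in place of \eqref{eq:contract}. Finally, \eqref{eq:N1} and the subadditivity of $\log(1+x)$ bound the supremum in \eqref{eq:logbound} by $\sum_k\norm{g_k}_0$.
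\end{proof}

\begin{thebibliography}{HKPV09}

\bibitem[AM26]{AM26}
V. Allu and D. K. Mondal, \emph{Composition operators and Carleson embeddings for the Nevanlinna class of Dirichlet series}, arXiv:2609.17133 (2026).

\bibitem[And26]{And26}
V. Andersson, \emph{The Littlewood--Paley formula and mean counting function for vertical limits of Dirichlet series}, arXiv:2606.20293 (2026).

\bibitem[Bay02]{Bay02}
F. Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem[Bay03]{Bay03}
F. Bayart, \emph{Compact composition operators on a Hilbert space of Dirichlet series}, Illinois J. Math. \textbf{47} (2003), 725--743.

\bibitem[BQS16]{BQS16}
F. Bayart, H. Queff\'elec and K. Seip, \emph{Approximation numbers of composition operators on $H^p$ spaces of Dirichlet series}, Ann. Inst. Fourier \textbf{66} (2016), 551--588.

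\bibitem[BK25]{BK25}
O. F. Brevig and A. Kouroupis, \emph{Carlson's theorem and vertical limit functions}, arXiv:2510.05793 (2025).

\bibitem[BKP25]{BKP25}
O. F. Brevig, A. Kouroupis and K.-M. Perfekt, \emph{Almost periodicity and boundary values of Dirichlet series}, Trans. Amer. Math. Soc. \textbf{378} (2025), 5677--5700.

\bibitem[BP21]{BP21}
O. F. Brevig and K.-M. Perfekt, \emph{A mean counting function for Dirichlet series and compact composition operators}, Adv. Math. \textbf{385} (2021), Paper No. 107775.

\bibitem[Fel13]{Fel13}
N. Feldheim, \emph{Zeroes of Gaussian analytic functions with translation-invariant distribution}, Israel J. Math. \textbf{195} (2013), 317--345.

\bibitem[GNZ25]{GNZ25}
K. Guo, J. Ni and Q. Zhou, \emph{Nevanlinna class, Dirichlet series and Szeg\H{o}'s problem}, Ann. Inst. Fourier \textbf{75} (2025), 1603--1647.

\bibitem[Hel69]{Hel69}
H. Helson, \emph{Compact groups and Dirichlet series}, Ark. Mat. \textbf{8} (1969), 139--143.

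\bibitem[HKPV09]{HKPV09}
J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, University Lecture Series, vol. 51, Amer. Math. Soc., 2009.

\bibitem[KP23]{KP23}
A. Kouroupis and K.-M. Perfekt, \emph{Composition operators on weighted Hilbert spaces of Dirichlet series}, J. Lond. Math. Soc. (2) \textbf{108} (2023), 837--868.

\bibitem[Mou53]{Mou53}
E. Mourier, \emph{\'El\'ements al\'eatoires dans un espace de Banach}, Ann. Inst. H. Poincar\'e \textbf{13} (1953), 161--244.

\bibitem[QQ20]{QQ20}
H. Queff\'elec and M. Queff\'elec, \emph{Diophantine approximation and Dirichlet series}, 2nd ed., Texts and Readings in Mathematics, vol. 80, Hindustan Book Agency and Springer, 2020.

\bibitem[Ste33]{Ste33}
P. Stein, \emph{On a theorem of M. Riesz}, J. London Math. Soc. \textbf{8} (1933), 242--247.

\end{thebibliography}

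\end{document}
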